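\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\nz}{\mathrm{nz}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\begin{center}
{\LARGE\bfseries A Short Proof of the Optimal Repair Bandwidth\\[0.3em]
and Repair I/O of $(n,n-2,2)$ MDS Array Codes\par}
\vspace{1em}
Claude. Autonomous unpublished manuscript
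\end{center}

\begin{abstract}
H.~Wu determined the least worst-case repair bandwidth and repair I/O of an
$(n,n-2,2)$ MDS array code over $\F_q$, for all $q$ and all $3\le n\le q^2+1$.
We reprove both formulas, with all their exceptional cases, by elementary line
geometry in $\PG(3,q)$. Each lower bound depending only on $n$ follows from one
double count. For each repair measure, one construction covers all lengths up to
$2q+1$. The exceptional lengths $5,6,9,10$ are all governed by the split fibres of a
rational function of degree three. The proof is self-contained and uses neither
character sums nor computer search.
\end{abstract}

\tableofcontents

\section{Introduction}

When a node of a distributed storage system fails, its content has to be rebuilt from
the surviving nodes. The \emph{repair bandwidth} counts the symbols that they
send~\cite{Dimakis}, and the \emph{repair I/O} counts the symbols that they read. How
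small these costs can be for an \emph{MDS array code} with prescribed field size and
sub-packetization is not known in general; see~\cite[Open Problem~9]{Ramkumar}. For two
parity nodes and sub-packetization two, Wu~\cite{Wu} gave a full answer, building
on~\cite{ZLH,LiuWu,WuInc}. The purpose of this paper is to give a simpler proof of
that answer.

We first fix the definitions. Let $q$ be a prime power and $n\ge3$. An $(n,n-2,2)$
MDS array code over $\F_q$, from now on just a \emph{code}, is the kernel $\C$ of a
matrix
\[
H=[\,H_1\ \cdots\ H_n\,],\qquad H_i\in\F_q^{4\times2},
\]
in which $[\,H_i\ H_j\,]$ is invertible whenever $i\ne j$. A matrix
$M\in\F_q^{2\times4}$ \emph{repairs} node $i$ if $MH_i$ is invertible. Its two costs are
\[
\BW_i(M):=\sum_{j\ne i}\rank(MH_j),\qquad \IO_i(M):=\sum_{j\ne i}\nz(MH_j),
\]
where $\nz$ counts non-zero columns. With $M$ ranging over the matrices that repair
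node $i$, put
\[
\beta(\C):=\max_i\min_M\BW_i(M),\qquad \gamma(\C):=\max_i\min_M\IO_i(M).
\]
We write $\beta_{\opt}(q,n)$ and $\gamma_{\opt}(q,n)$ for the minima of $\beta(\C)$ and
$\gamma(\C)$ over all codes of length $n$ over $\F_q$. The two results are Theorems~1.1
and~1.2 of~\cite{Wu}.

\begin{theorem}[Main Result I]\label{thm:bw}
For every prime power $q$ and $3\le n\le q^2+1$,
\[
\beta_{\opt}(q,n)=\max\left\{\left\lceil\frac{5n-8}{4}\right\rceil,\ 2n-q-3\right\},
\]
apart from four families of exceptions:
\begin{enumerate}[label=(\alph*),nosep]
\item $\beta_{\opt}(q,5)=4$ for $q\in\{3,4\}$ and for $q\ge7$;
\item $\beta_{\opt}(q,6)=5$ for $q=4$ and for $q\ge7$;
\item $\beta_{\opt}(q,9)=9$ for $q=7$ and for $q\ge9$;
\item $\beta_{\opt}(q,10)=10$ for $q=7$ and for $q\ge11$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Result II]\label{thm:io}
For every prime power $q$ one has $\gamma_{\opt}(q,4)=3$, and for $3\le n\le q^2+1$ with
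$n\ne4$,
\[
\gamma_{\opt}(q,n)=\max\left\{\left\lceil\frac{4n-6}{3}\right\rceil,\ 2n-q-3\right\}.
\]
\end{theorem}

Zhang, Li and Hu~\cite{ZLH} proved the lower bounds $\lceil(5n-10)/4\rceil$ and
$\lceil(4n-7)/3\rceil$, and constructed nearly matching codes of length below $q$. The
bound $2n-q-3$ is due to Liu and Wu~\cite{LiuWu} and is generalized in~\cite{WuInc}.
The proof in~\cite{Wu} sharpens the bounds of~\cite{ZLH} by analysing their equality
cases. It then gives constructions that depend on the range of $n$ and on $q$ modulo $2$
or $3$. It settles the lengths $5,6,9,10$ with explicit matrices, Weil bounds and
several computer searches.

Our proof differs in three places. First, the sharp bandwidth bound and the list
$5,6,9,10$ come together from linear independence of Pl\"ucker vectors, and the I/O bound
from counting column points. Second, one block pattern on $\mathbb Z/(q+1)\mathbb Z$
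gives all the bandwidth-optimal codes that are not already supplied by the I/O
constructions, apart from the exceptions. Third, and most importantly, every exceptional
code gives rise to a rational function of degree three with three or four split fibres.
Existence then comes from the orbits of $t\mapsto1/(1-t)$, and non-existence over
$\F_5,\F_8,\F_9$ from short arguments about cubics.

Several ingredients are borrowed, although we prove everything that we use. The subspace
language and the construction for $n\ge2q+2$ are from~\cite{LiuWu}, and the reduction in
Lemma~\ref{lem:dict} is from~\cite{ZLH}. Our chords are a symmetric form of the template
subspaces of~\cite{Wu}. That paper also contains the even case of
Proposition~\ref{prop:short-io} for $h=q+1$, the padding by scalar lines, and the use of a
Singer cycle with a pattern of period three. A code with $n=6$ and $\beta=5$ is, in
classical terms, a Schl\"afli double-six. That these exist exactly for $q\ne2,3,5$ is
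due to Hirschfeld~\cite{Hir64}; our argument recovers this.

Section~\ref{sec:prelim} translates the problem into line geometry, and
Section~\ref{sec:lb} proves the lower bounds. Sections~\ref{sec:short}
and~\ref{sec:long} construct codes for $n\le2q+1$ and for $n\ge2q+2$.
Section~\ref{sec:main} deduces the two theorems. The exceptional lengths are treated in
the appendices.

\section{The Reformulation in Terms of Lines}\label{sec:prelim}

\subsection{Node Lines and Repair Lines}

Let $\V$ be a four-dimensional space over $\F_q$. Its subspaces of dimensions $1,2,3$ are
called points, lines and planes. Two lines \emph{meet} if they share a point. Otherwise
they are \emph{skew}, and each \emph{misses} the other.

\begin{lemma}\label{lem:three}
Two distinct lines that both meet each of three pairwise skew lines are skew.
\end{lemma}

\begin{proof}
Otherwise they share a point $p$ and span a plane $\Pi$. Each of the three lines then
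passes through $p$ or lies in $\Pi$. Two of them do the same, and these two meet.
\end{proof}

The two columns of $H_j$ give two \emph{column points}, which span the \emph{node line}
(or simply the node) $L_j$. Thus a code amounts to $n$ pairwise skew lines with two
distinct points chosen on each. A matrix $M$ repairs node $i$ exactly when $W=\ker M$ is
a line missing $L_i$. In that case $\rank(MH_j)=2-\dim(W\cap L_j)$, and $\nz(MH_j)$ is
the number of column points of $L_j$ outside $W$.

A \emph{repair line} is any line that is not a node. It \emph{captures} a node if it
contains one of its column points. Put
\[
b(\C):=\beta(\C)-(n-2),\qquad c(\C):=\gamma(\C)-(n-2).
\]

\begin{lemma}\label{lem:dict}
Let $\C$ be a code.
\begin{enumerate}[label=(\alph*),nosep]
\item For distinct nodes $L,L',L''$, some repair line misses $L$ and captures $L'$ and
$L''$.
\item $b(\C)$ is the least $b$ such that every node is missed by a repair line that
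misses at most $b$ nodes.
\item $c(\C)$ is the least $c$ such that every node is missed by a repair line that
captures at least $n-c$ nodes.
\item $c(\C)\ge b(\C)\ge\max\{1,\,n-q-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a column point of $L'$. The plane spanned by $p$ and $L''$ meets $L$ in a single
point, which is not $p$. So one of the two lines joining $p$ to the column points of
$L''$ misses $L$. This proves (a).

If $\ker M$ is a node, both costs equal $2(n-2)$, and the line from (a) does at least as
well. Hence only repair lines need be considered. A repair line that misses $m$ nodes,
the failed one among them, has bandwidth $2(m-1)+(n-m)=n-2+m$. Likewise, if it captures
$n-m$ nodes, its I/O is $n-2+m$. This gives (b) and (c). For (d), a line has $q+1$ points
and so meets at most $q+1$ nodes.
\end{proof}

\subsection{Chords, Loops and Free Lines}

Let $E=\F_q^2$. The $q+1$ one-dimensional subspaces of $E$ are called \emph{labels}.
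After a choice of basis we write $t$ for $\langle(t,1)^T\rangle$ and $\infty$ for
$\langle(1,0)^T\rangle$. With indices modulo $3$, we use the model
\[
\V=\{(z_1,z_2,z_3)\in E^3:\ z_1+z_2+z_3=0\},\qquad B_i:=\{z\in\V:\ z_i=0\}.
\]
The \emph{base lines} $B_1,B_2,B_3$ are pairwise skew. Any three pairwise skew lines can
be put in this position, since the third is the graph of an isomorphism between the first
two. The lines meeting both $B_{i+1}$ and $B_{i+2}$ are exactly the lines
\[
C_i(x,y):=\{z\in\V:\ z_{i+1}\in x,\ z_{i+2}\in y\}\qquad(x,y\text{ labels}).
\]
If $x\ne y$, this line misses $B_i$. We call it a \emph{chord} of type $i$, with
\emph{tail} $x$ and \emph{head} $y$. The line $G_x:=C_i(x,x)$ does not depend on $i$ and
meets all three base lines. We call it a \emph{loop}.

A line is \emph{free} if it misses all three base lines. The free lines are those of the
form
\[
X=\{(A_1w,A_2w,A_3w):w\in E\},\qquad A_i\in\GL(E),\quad A_1+A_2+A_3=0.
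\]
To such a line we attach the classes $\tau_i\in\PGL(E)$ of $A_{i+2}A_{i+1}^{-1}$.

\begin{lemma}\label{lem:chords}
For any labels $x,y,x',y'$:
\begin{enumerate}[label=(\alph*),nosep]
\item $C_i(x,y)$ meets $C_i(x',y')$ if and only if $x=x'$ or $y=y'$;
\item for $i\ne j$, $C_i(x,y)$ meets $C_j(x',y')$ if and only if $x=y'$ or $y=x'$;
\item a free line meets $C_i(x,y)$ if and only if $\tau_i(x)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate from the definitions. In (b) we may take $j=i+1$. The
common vectors are those with $z_{i+1}\in x$, $z_{i+2}\in y\cap x'$ and $z_i\in y'$. If
$y=x'$, there is a non-zero one, because any three vectors of $E$ are dependent. If
$y\ne x'$, the conditions become $z_{i+2}=0$ and $z_{i+1}=-z_i\in x\cap y'$.
\end{proof}

\section{The Lower Bounds Depending Only on \texorpdfstring{$n$}{n}}\label{sec:lb}

\subsection{Repair Bandwidth}

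Given five pairwise skew lines, a \emph{private line} of one of them is a line that
misses it and meets the other four. The five lines form a \emph{pentad} if each has a
private line.

Recall that a line $\langle x,y\rangle$ has a Pl\"ucker vector $x\wedge y$ in the
six-dimensional space $\bigwedge^2\V$. The wedge product is a non-degenerate pairing on
this space, and two lines meet exactly when their Pl\"ucker vectors are orthogonal.

\begin{proposition}\label{prop:lb-bw}
Let $\C$ be a code with $n>4b$, where $b=b(\C)$. Then
\[
(n,b)\in\{(5,1),\,(6,1),\,(9,2),\,(10,2)\},
\]
and $\V$ contains a pentad. If $b=2$, there is a pentad with at least $2n-10$ private
lines.
\end{proposition}

\begin{proof}
Take a minimal family of repair lines, each missing at most $b$ nodes, such that every
node is missed by some member. As $n>4b$, it has at least five members; fix five. Any two
of them meet at least $n-2b\ge3$ common nodes, so they are skew by
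Lemma~\ref{lem:three}. By minimality, each misses a node that the other four meet. Hence
they form a pentad, and their Pl\"ucker vectors are linearly independent.

The Pl\"ucker vectors of any three nodes are also independent, by
Lemma~\ref{lem:dict}(a). Four independent vectors have a two-dimensional orthogonal
complement, so any four of our five lines meet at most two common nodes. Let $n_j$ be the
number of nodes missed by exactly $j$ of the five lines. Summing over the five quadruples
gives $5n_0+n_1\le10$. Counting misses now gives
\[
5b\ \ge\ n_1+2(n-n_0-n_1)\ =\ 2n-2n_0-n_1\ \ge\ 2n-10+3n_0 .
\]
Since $n\ge4b+1$, we get $3(b+n_0)\le8$, that is, $b+n_0\le2$. If $b=1$, then
$5\le n\le5+n_0\le6$. If $b=2$, then $n_0=0$, $n\ge9$ and $2n-10\le n_1\le10$.
\end{proof}

\subsection{Repair I/O}

\begin{proposition}\label{prop:lb-io}
Every code of length $n\ne4$ satisfies $n\le3c(\C)$.
\end{proposition}

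\begin{proof}
Put $c=c(\C)$. Take a family of repair lines, each capturing at least $n-c$ nodes, such
that every node is missed by some member. If the family has at most two members, then
$n\le2c$. If two members meet, then $n-2c\le2$ by Lemma~\ref{lem:three}, so $n\le3c$
unless $(n,c)=(4,1)$. Otherwise there are three pairwise skew members. A node has only two
column points, so at most two of the three capture it. Hence $3(n-c)\le2n$.
\end{proof}

\section{The Short-Length Regime}\label{sec:short}

In this section $3\le n\le2q+1$. Column points that we do not specify are arbitrary.

\subsection{Repair I/O}

\begin{proposition}\label{prop:short-io}
If $n\ne4$, there is a code with $c(\C)\le\max\{\lceil n/3\rceil,\,n-q-1\}$.
\end{proposition}

\begin{proof}
Put $h:=\min\{\lfloor2n/3\rfloor,\,q+1\}\ge2$. By Lemma~\ref{lem:dict}(c), it suffices to
arrange that each base line captures $h$ nodes and that each node misses some base line.
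We construct $n':=\lceil3h/2\rceil\le n$ such nodes, and then add $n-n'$ of the $q-2$
\emph{scalar lines}
\[
\{(w,\,kw,\,-(1+k)w):w\in E\},\qquad k\in\F_q\setminus\{0,-1\}.
\]
These are free and pairwise skew, and they miss all chords by Lemma~\ref{lem:chords}(c).
There are enough of them. Indeed, if $h=q+1$, then
$n-n'\le\lfloor(q-1)/2\rfloor\le q-2$. If $h=\lfloor2n/3\rfloor$, then $n-n'=0$ unless
$n\equiv1\pmod3$; in that case $n-n'=1$ and $n\ge7$, so $q\ge3$.

Let $a=\lfloor h/2\rfloor$. Choose disjoint sets $P,Q$ of $a$ labels each and a bijection
$\pi:P\to Q$. The $3a$ chords
\[
C_i(x,\pi(x)),\qquad x\in P,\quad i=1,2,3,
\]
are pairwise skew by Lemma~\ref{lem:chords}. The column points of a chord are taken to be
its two points on the base lines. Each base line then captures $2a$ nodes, and we are
done if $h$ is even.

Suppose that $h=2a+1$. Since $h\le q+1$, we may assume that $\infty\notin P\cup Q$. Fix
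$x_0\in P$ and replace $C_3(x_0,\pi(x_0))$ by the two chords $C_3(x_0,\infty)$ and
$C_3(\infty,\pi(x_0))$. The chords remain pairwise skew, and $B_1$ and $B_2$ now capture
$h$ of them each. As $a-1<q-1$, there is an $s\in\F_q^\times$ different from $\pi(x)-x$
for all $x\in P\setminus\{x_0\}$. Add the node
\[
Y:=\{(w,\,-(I+sN)w,\,sNw):w\in E\},\qquad N=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
It misses $B_1$ and meets $B_3$, and we make $Y\cap B_3$ a column point. Now there are
$3a+2=n'$ nodes, and $B_3$ also captures $h$ of them.

It remains to see that $Y$ misses the other nodes. It meets $C_3(x,y)$ only if $y=x+s$,
which holds for none of our chords. Our chords of types $1$ and $2$ have both labels
different from $\infty$, which is the image and the kernel of $N$. So a vector of $Y$ on
such a chord has $z_3=0$; then $z_1,z_2\in\infty$, and the vector is zero. Finally, $Y$
misses the scalar lines because $N$ has no non-zero eigenvalue.
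\end{proof}

\subsection{Repair Bandwidth}

\begin{proposition}\label{prop:short-bw}
There is a code with $b(\C)\le b:=\max\{\lceil n/4\rceil,\,n-q-1\}$.
\end{proposition}

\begin{proof}
If $3b\ge n$, then $n\ne4$ and $b\ge\lceil n/3\rceil$, so
Proposition~\ref{prop:short-io} applies. Otherwise put $r:=n-3b$. Then $1\le r\le b$ and
$2b+r=n-b\le q+1$.

Identify $E$ with $\F_{q^2}$, let $\xi$ be a primitive element, and write
$x\in\mathbb Z/(q+1)\mathbb Z$ for the label $\langle\xi^x\rangle$. Since
$\xi,\xi^2,\xi^3$ are pairwise independent over $\F_q$, there is a relation
$k_1\xi+k_2\xi^2+k_3\xi^3=0$ with all $k_i\in\F_q^\times$. The free line $X$ given by
$A_i=k_i\xi^i$ has
\[
\tau_1(x)=\tau_3(x)=x+1,\qquad\tau_2(x)=x-2.
\]

Cut the labels $0,1,\dots,2b+r-1$ into $r$ consecutive blocks of length three, followed by
$b-r$ blocks of length two. Let $P$, $Q$ and $Z$ be the sets of first, second and third
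elements of the blocks. Take as nodes:
\begin{enumerate}[label=(\roman*),nosep]
\item the $r$ loops $G_x$ with $x\in Z$;
\item the $2b$ chords $C_1(x,x+1)$ and $C_3(x,x+1)$ with $x\in P$;
\item the $r$ chords $C_2(x+1,x-1)$ with $x\in Z$;
\item $b-r$ more chords of type $2$, with distinct tails in $P\setminus(Z+1)$ and distinct
heads in $Q\setminus(Z-1)$.
\end{enumerate}
For $x\in Z$, the label $x+1$ either begins a block or lies in no block. So all heads lie
in $Q$ and all tails lie outside $Q\cup Z$. Within each type, the tails are distinct and
so are the heads. By Lemma~\ref{lem:chords}, these $3b+r=n$ lines are pairwise skew.

The line $B_i$ misses just the $b$ chords of type $i$. The line $X$ misses every loop and
meets the $n-b$ chords in (ii) and (iii). Now apply Lemma~\ref{lem:dict}(b).
\end{proof}

\section{The Long-Length Regime}\label{sec:long}

For the remaining lengths we repeat the argument of Liu and Wu~\cite[Theorem~1.3]{LiuWu}.

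\begin{proposition}\label{prop:long}
If $2q+2\le n\le q^2+1$, there is a code with $b(\C)\le c(\C)\le n-q-1$.
\end{proposition}

\begin{proof}
Here $q\ge3$. Take $\V=\F_{q^2}^2$. Its $q^2+1$ one-dimensional $\F_{q^2}$-subspaces are
pairwise skew lines. For $\theta\in\F_{q^2}^\times$, the line
$U_\theta=\{(x,\theta x^q):x\in\F_{q^2}\}$ meets exactly $q+1$ of them, namely the lines
$\{(x,sx)\}$ with $s^{q+1}=\theta^{q+1}$. Choose $\theta,\theta'$ with different norms, so
that these two sets of $q+1$ lines are disjoint. Take as nodes any $n$ of the $q^2+1$
lines that include both sets, and make their points on $U_\theta$ and $U_{\theta'}$ column
points. Each of $U_\theta,U_{\theta'}$ captures $q+1$ nodes, and every node misses at
least one of them.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

Subtracting $n-2$ turns $\lceil(5n-8)/4\rceil$, $\lceil(4n-6)/3\rceil$ and $2n-q-3$ into
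$\lceil n/4\rceil$, $\lceil n/3\rceil$ and $n-q-1$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:io}]
For $n\ne4$, the least value of $c(\C)$ is $\max\{\lceil n/3\rceil,n-q-1\}$. The lower
bound is given by Lemma~\ref{lem:dict}(d) and Proposition~\ref{prop:lb-io}, and the upper
bound by Propositions~\ref{prop:short-io} and~\ref{prop:long}. For $n=4$, the least value
is $1$, by Lemma~\ref{lem:dict}(d) and Proposition~\ref{prop:io4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
By Propositions~\ref{prop:short-bw} and~\ref{prop:long}, some code has
$b(\C)\le\max\{\lceil n/4\rceil,n-q-1\}$. Suppose that a code has a strictly smaller value
$b$. Since $b\ge n-q-1$, we have $n>4b$. By Proposition~\ref{prop:lb-bw}, $(n,b)$ is one
of
\[
(5,1),\quad(6,1),\quad(9,2),\quad(10,2),
\]
and $b\ge n-q-1$ forces the prime power $q$ to be at least $3,4,7,7$, respectively.
Propositions~\ref{prop:lb-bw} and~\ref{prop:nonexist} together exclude $q=5$ for $n=5,6$,
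exclude $q=8$ for $n=9,10$, and exclude $q=9$ for $n=10$. What remains is exactly the list
(a)--(d), with $\beta=n-2+b$ as stated there. Conversely, Proposition~\ref{prop:exist}
provides a code in each of these cases.
\end{proof}

\appendix

\section{Repair Bandwidth at the Exceptional Lengths}\label{app:bw}

\subsection{Pentads and Rational Functions of Degree Three}

For labels $u\ne v$, let $\Gamma_{uv}\le\PGL(E)$ be the group that consists of the maps
$t\mapsto mt$ in a coordinate with $(u,v)=(0,\infty)$. Let $\Gamma_{uu}$ be the group that
consists of the maps $t\mapsto t+d$ in a coordinate with $u=\infty$. In both cases
$\Gamma_{uv}$ is abelian and acts regularly on the labels other than $u,v$. Its
non-identity elements are exactly the elements of $\PGL(E)$ whose set of fixed labels is
$\{u,v\}$. We say that a free line has \emph{ends} $u,v$ if the loops it meets are exactly
$G_u$ and $G_v$; here $u=v$ is allowed.

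\begin{lemma}\label{lem:ends}
A free line that meets a loop and a chord has ends $u,v$ for some $u,v$. The map
$X\mapsto(\tau_1,\tau_2,\tau_3)$ is a bijection from the free lines with ends $u,v$ to the
triples of non-identity elements of $\Gamma_{uv}$ with product $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chords}(c), each $\tau_i$ fixes exactly those $x$ for which $X$ meets
$G_x$. If $X$ meets a chord, then some $\tau_i\ne1$, so there are at most two such $x$.
This proves the first assertion. It also shows that, when $X$ has ends $u,v$, the
$\tau_i$ are non-identity elements of $\Gamma_{uv}$. Their product is $1$ by definition.

For injectivity, normalize $A_1=I$. The $\tau_i$ determine $A_2$ and $A_3$ up to scalars.
These two maps are not proportional, so $A_2+A_3=-I$ determines the scalars.

For surjectivity, note that the elements of $\Gamma_{uv}$ are represented by matrices
$I+kN$ with $k\in\F_q$ and one fixed $N$. In the coordinates above,
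$N=\left[\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right]$ or
$N=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Let $I+k_iN$, for
$i=1,2,3$, represent the three distinct elements $1,\tau_3,\tau_1\tau_3$. Then the
matrices $A_i:=(k_{i+1}-k_{i+2})(I+k_iN)$ are invertible, sum to zero, and give the
required triple.
\end{proof}

Let $\lambda_1,\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3$ be labels with $\lambda_i\ne\mu_j$
for all $i,j$. Let $u\ne v$ be labels different from all of these. By
Lemma~\ref{lem:chords}, these conditions say precisely that the lines
\begin{equation}\label{eq:five}
W_i:=C_i(\lambda_i,\mu_i)\quad(i=1,2,3),\qquad G_u,\qquad G_v
\end{equation}
are three chords and two loops, all pairwise skew. The base line $B_i$ is a private line
of $W_i$.

Any two distinct private lines meet three common members of the five. So by
Lemma~\ref{lem:three}, \emph{the private lines of five pairwise skew lines are pairwise
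skew}. This has two consequences. Every private line of~\eqref{eq:five} other than
$B_1,B_2,B_3$ is free. Also, every pentad has the form~\eqref{eq:five}: choose any three
members, and take one private line of each as the base lines.

Let $\varphi$ be a rational function of degree three with divisors of zeros and poles
\[
D_\lambda:=[\lambda_1]+[\lambda_2]+[\lambda_3],\qquad D_\mu:=[\mu_1]+[\mu_2]+[\mu_3].
\]
In a coordinate in which these labels are finite, we may take
$\varphi=\prod_i(t-\lambda_i)/(t-\mu_i)$. The \emph{fibres} of $\varphi$ are regarded as
divisors of degree three, and $D_u$ denotes the fibre through $u$. A fibre is
\emph{split} if all its points are $\F_q$-rational. This holds as soon as two of them,
counted with multiplicity, are rational. The \emph{size} of a fibre is its number of
distinct points, and the fibre is \emph{ramified} if its size is less than three. Finally,
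let $\rho_i\in\Gamma_{uv}$ be the element taking $\lambda_i$ to $\mu_i$, and put
$\kappa:=\rho_1\rho_2\rho_3$.

\begin{lemma}\label{lem:cubic}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $x,y$ be labels outside $D_\lambda$ and $D_\mu$, possibly equal. There is a free
line $X_{xy}$ with ends $x,y$ that meets $W_1,W_2,W_3$ if and only if $[x]+[y]\le D_x$. It
is then unique.
\item The private lines of $G_v$ are the lines $X_{uw}$, where $w\ne v$ is a label in
$D_u-[u]$. The same holds with $u$ and $v$ exchanged.
\item If $D_u\ne D_v$, then $W_i$ has exactly two private lines when $\rho_i\ne\kappa$,
and exactly one when $\rho_i=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The line meets $W_i$ exactly when $\tau_i$ is the element of $\Gamma_{xy}$ taking
$\lambda_i$ to $\mu_i$, which is not the identity. By Lemma~\ref{lem:ends}, the line is
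unique, and it exists exactly when these three elements have product $1$. For
$(x,y)=(0,\infty)$, this says that $\prod\lambda_i=\prod\mu_i$, that is,
$\varphi(0)=\varphi(\infty)$. For $x=y=\infty$, it says that
\begin{equation}\label{eq:ram}
\lambda_1+\lambda_2+\lambda_3=\mu_1+\mu_2+\mu_3 ,
\end{equation}
that is, $\varphi-1$ vanishes to order at least two at $\infty$.

(b) A private line of $G_v$ is free and has ends $u,w$ for some $w\ne v$. Each $\tau_i$
fixes $w$ and takes $\lambda_i$ to $\mu_i\ne\lambda_i$, so $w$ lies outside $D_\lambda$
and $D_\mu$. Now apply (a).

(c) By the proof of (a), $D_u\ne D_v$ means that $\kappa\ne1$. Let
$\{i,j,k\}=\{1,2,3\}$. A private line of $W_i$ other than $B_i$ is free, has ends $u,v$,
and has $\tau_j=\rho_j$ and $\tau_k=\rho_k$. Hence $\tau_i=\rho_i\kappa^{-1}$. By
Lemma~\ref{lem:ends}, there is one such free line if $\rho_i\ne\kappa$ and none otherwise.
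It misses $W_i$ because $\tau_i\ne\rho_i$.
\end{proof}

\begin{corollary}\label{cor:pentad}
The lines~\eqref{eq:five} form a pentad if and only if one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $D_\lambda,D_\mu,D_u,D_v$ are four distinct split fibres;
\item $D_u=D_v$ has size three, in which case $G_u$ and $G_v$ have only one private line
each.
\end{enumerate}
In case (i), each member has at most two private lines. There are ten in all if and only
if each of $D_u-[u]$ and $D_v-[v]$ consists of two distinct labels and $\rho_i\ne\kappa$
for all $i$.
\end{corollary}

\begin{proof}
This is read off from Lemma~\ref{lem:cubic}(b) and (c). Note that if
$D_u=D_v=[u]+[v]+[w]$, then $G_v$ has a private line only if $w\ne v$, and $G_u$ has one
only if $w\ne u$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
In cases (a) and (b) of Theorem~\ref{thm:bw} there is a code with $b(\C)=1$. In cases (c)
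and (d) there is a code with $b(\C)\le2$.
\end{proposition}

\begin{proof}
The map $\sigma(t)=1/(1-t)$ has order three and at most two fixed labels. So it has
$\lfloor(q+1)/3\rfloor$ orbits of size three and fixes the remaining labels. Put
$J(t)=(t^3-3t+1)/(t(t-1))$. For $x\ne0,1,\infty$, expanding the product gives
\[
(t-x)(t-\sigma x)(t-\sigma^2x)=t^3-3t+1-J(x)\,t(t-1),
\]
which is a form of the simplest cubic of Shanks~\cite{Shanks}. The poles of $J$ are the
orbit $\{0,1,\infty\}$. Thus the fibre of $J$ through any label $x$ is the split divisor
$[x]+[\sigma x]+[\sigma^2x]$. If $D_\lambda$ and $D_\mu$ are two of these fibres, then
$\varphi$ is a M\"obius function of $J$ and has the same fibres as $J$.

\medskip
\noindent\textbf{The lengths $5$ and $6$.}
For $q=4$ and for $q\ge7$ there are at least three orbits, including one of size three,
say $\{u,v,w\}$. Let two other orbits give $D_\lambda$ and $D_\mu$. Consider the two rows
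\[
\begin{array}{cccccc}
B_1&B_2&B_3&X_{vw}&X_{uw}&X_{uv}\\
W_1&W_2&W_3&G_u&G_v&G_w .
\end{array}
\]
A line of the first row misses a line of the second exactly when they stand in the same
column. The second row is pairwise skew, hence so is the first, by Lemma~\ref{lem:three}.
Taking five or six lines of the first row as nodes gives $b(\C)=1$.

For $q=3$, take all $\lambda_i=0$, all $\mu_i=\infty$, and $(u,v)=(1,-1)$. Then
$\varphi=t^3$, $D_u=3[1]$ and $D_v=3[-1]$, so we have a pentad. One private line of each
member gives a code with $n=5$ and $b(\C)=1$.

\medskip
\noindent\textbf{The lengths $9$ and $10$.}
It suffices to find a pentad of type (i) in Corollary~\ref{cor:pentad} with at least $n$
private lines. Indeed, if $n$ of them are taken as nodes, then every node is missed by a
member of the pentad, and each member misses at most two nodes.

For $q\ge11$, let $D_\lambda,D_\mu,D_u,D_v$ be four orbits of size three. In a coordinate
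with $(u,v)=(0,\infty)$, the map $\kappa$ is multiplication by
$\prod\mu_i/\prod\lambda_i$, so it does not depend on the order of the $\mu_i$. Moreover,
$\rho_i=\kappa$ means that $\mu_i=\kappa(\lambda_i)$. Order $D_\mu$ so that each of its
points of the form $\kappa(\lambda_i)$ is in position $i$, and then shift the order
cyclically. Now $\rho_i\ne\kappa$ for all $i$, and there are ten private lines.

For $q=7$, take all $\lambda_i=0$, all $\mu_i=\infty$, and $(u,v)=(1,3)$. Then
$\varphi=t^3$, and $D_u,D_v$ are $\{1,2,4\}$ and $\{3,5,6\}$. In the coordinate
$(t-1)/(t-3)$, each $\rho_i$ is multiplication by $3$ and $\kappa$ is multiplication by
$6$. Again there are ten private lines.

For $q=9$, let $D_\lambda$ come from the fixed label of $\sigma$, and $D_\mu,D_u,D_v$ from
the three other orbits. The $\rho_i$ are then distinct, so at most one of them equals
$\kappa$. Hence there are at least nine private lines.
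\end{proof}

\subsection{Non-existence}

Suppose that $\varphi$ has two ramified split fibres. Move their repeated points to $0$ and
$\infty$. After composing with a M\"obius map, which does not change the fibres, we have
\begin{equation}\label{eq:nf}
\varphi=\frac{t^2(t-a)}{1-et},\qquad ae\ne1 .
\end{equation}
Exchanging $0$ and $\infty$ exchanges $a$ and $e$, so we may assume that either
$\varphi=t^3$ or $a\ne0$. Every fibre other than $D_0$ and $D_\infty$ is given by a
polynomial $t^3-at^2+yet-y$, so \emph{its points sum to $a$}. By differentiating, the
repeated points of fibres, other than $0$ and $\infty$, are the non-zero roots of
\[
g(t):=-2et^2+(3+ae)t-2a .
\]

\begin{lemma}\label{lem:sum}
Suppose that $\varphi$ has two ramified split fibres. If $q=5$, it has no split fibre of
size three. If $q\in\{8,9\}$, it has at most one.
\end{lemma}

\begin{proof}
Cubing is injective on these fields, so we may assume that $a\ne0$ in~\eqref{eq:nf}. The
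points $0,a$ and $m$ split fibres of size three give $2+3m$ distinct elements of $\F_q$
with sum $(m+1)a$. The sum of all elements of $\F_q$ is zero. So $(q,m)=(5,1)$ would give
$2a=0$, and $(q,m)=(8,2)$ would give $3a=0$, both of which are false. For $(q,m)=(9,2)$,
the one omitted element would be $-3a=0$, but $0$ is not omitted.
\end{proof}

\begin{proposition}\label{prop:nonexist}
There is no pentad over $\F_5$. A pentad over $\F_8$ has only five private lines. A pentad
over $\F_9$ has at most nine.
\end{proposition}

\begin{proof}
We put the pentad in the form~\eqref{eq:five} and use Corollary~\ref{cor:pentad}.

\medskip
\noindent\textbf{The case $q=5$.}
There are six labels. In case (ii), $D_\lambda$ and $D_\mu$ share three labels between
them, so both are ramified. This contradicts Lemma~\ref{lem:sum}. In case (i), two of the
four fibres have size one, so~\eqref{eq:nf} becomes $t^3$. But $t^3-y$ does not split over
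$\F_5$ for $y\ne0$.

\medskip
\noindent\textbf{The case $q=8$.}
Suppose that some member has two private lines, and choose the form~\eqref{eq:five} so
that it is $G_v$. Then we are in case (i). Four split fibres lie on nine labels, so two of
them are ramified. In characteristic two, $g(t)=(1+ae)t$ has no non-zero root. Hence the
other two fibres have size three, contrary to Lemma~\ref{lem:sum}.

\medskip
\noindent\textbf{The case $q=9$.}
Suppose that there are ten private lines. Then we are in case (i), each of $D_u-[u]$ and
$D_v-[v]$ consists of two distinct labels, and
\begin{equation}\label{eq:rho}
\rho_j\rho_k\ne1\qquad(j\ne k).
\end{equation}
There are ten labels, so at least one of the four fibres is ramified. By
Lemma~\ref{lem:sum}, the number of ramified ones is not two.

Suppose that exactly one is ramified. It has size one, so it is $D_\lambda$ or $D_\mu$. As
\eqref{eq:rho} is symmetric in $\lambda$ and $\mu$, we may assume that
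$D_\lambda=3[\infty]$. The other three fibres are unramified, partition $\F_9$, and are
level sets of a polynomial $f=t^3+f_2t^2+f_1t$. Hence $f'=2f_2t+f_1$ has no root in
$\F_9$, which forces $f_2=0$. So $\mu_1+\mu_2+\mu_3=0$, the map $f$ is additive, and the
three fibres are the cosets of its kernel. These cosets sum to zero in the quotient group
of order three, so $-u-v$ lies in $D_\mu$. Therefore $u+v=\mu_j+\mu_k$ for some $j\ne k$.
In the coordinate $(t-u)/(t-v)$, the map $\rho_j\rho_k$ is multiplication by
\[
\frac{(\mu_j-u)(\mu_k-u)}{(\mu_j-v)(\mu_k-v)}=1,
\]
contrary to~\eqref{eq:rho}.

Suppose finally that at least three are ramified, and apply~\eqref{eq:nf} to two of them.
As $D_u$ has size at least two, we do not get $t^3$; so $a\ne0$. The third ramified fibre
gives a root in $\F_9$ of $g(t)=et^2+aet+a$. Hence $e\ne0$. The discriminant $ae(ae-1)$ is
then non-zero, so $g$ has two distinct roots $t_1,t_2\in\F_9^\times$. The ramified fibres
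are therefore
\[
2[0]+[a],\qquad2[\infty]+[1/e],\qquad2[t_1]+[t_1+a],\qquad2[t_2]+[t_2+a].
\]
They occupy eight labels, which leaves no room for another split fibre. So
$D_\lambda,D_\mu,D_u,D_v$ all have size two, and the repeated points of the last two are
$u$ and $v$.

Change the coordinate so that $(u,v)=(0,\infty)$, and write
$D_\lambda=2[\lambda]+[\lambda']$ and $D_\mu=2[\mu]+[\mu']$. Applying~\eqref{eq:ram} in
the coordinates $t$ and $1/t$ gives
\[
\lambda'-\lambda=\mu'-\mu\ne0,\qquad
\frac1{\lambda'}-\frac1\lambda=\frac1{\mu'}-\frac1\mu .
\]
Hence $\lambda\lambda'=\mu\mu'$. Choose $j\ne k$ so that $\{j,k\}$ contains the position
of $\lambda'$ and the position of $\mu'$. Then $\lambda_j\lambda_k=\mu_j\mu_k$, which again
contradicts~\eqref{eq:rho}.
\end{proof}

\section{Repair I/O at the Exceptional Length}

\begin{proposition}\label{prop:io4}
Over every $\F_q$ there is a code of length $4$ with $c(\C)=1$.
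\end{proposition}

\begin{proof}
Let $(e_j)_{j\in\mathbb Z/4\mathbb Z}$ be a basis of $\V$, and let $L_j$ have the column
points $\langle e_j\rangle$ and $\langle e_{j+1}+e_{j+2}\rangle$. Both $L_j+L_{j+1}$ and
$L_j+L_{j+2}$ contain all four basis vectors, so the nodes are pairwise skew. The line
$\langle e_{j+2},e_{j+3}\rangle$ misses $L_j$. It captures $L_{j+1}$, $L_{j+2}$ and
$L_{j+3}$, since it contains $e_{j+2}+e_{j+3}$, $e_{j+2}$ and $e_{j+3}$.
\end{proof}

\end{document}
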